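# The Kolmogorov backward equation and uniqueness in law: stochastic Burgers equations with white noise and stochastic 2D-Navier–Stokes equations in the energy space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify the largest viscosity subsolution and the smallest viscosity supersolution of the Kolmogorov backward equation of a stochastic partial differential equation (SPDE). They are the maximal and the minimal expected value of the initial function over all weak solutions. Hence the comparison principle holds if and only if the SPDE is unique in law. The coefficients may be degenerate and need not be locally Lipschitz continuous. We apply this to stochastic Burgers equations with multiplicative noise of linear growth, up to and including space-time white noise, and to stochastic 2D-Navier–Stokes equations in $L^2$, with no-slip or periodic boundary conditions and with transport noise.

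## 1 Introduction

Since the work of Kolmogorov [18], expectations of diffusion processes have been studied through linear parabolic equations. For an SPDE $dX=\mu(X)\,dt+B(X)\,dW$ in a Hilbert space $H$, one expects $u(t,x)=\mathbb E[\varphi(X^x_t)]$ to be the only solution of
$$\partial_tu=Lu:=\langle\mu,Du\rangle+\tfrac12\operatorname{tr}(B^*D^2u\,B)\quad\text{on }(0,T)\times H\tag{1.1}$$
with $u(0,\cdot)=\varphi$. For degenerate noise this function need not be differentiable, even in finite dimensions [11], so one works with viscosity solutions.

Hutzenthaler & Link [13] established this representation for stochastic Burgers equations and for periodic stochastic 2D-Navier–Stokes equations. They need $B$ to satisfy Lipschitz conditions and to be Hilbert–Schmidt with values in a Sobolev space of order at least one. The main contribution of this article is to replace these sufficient conditions by a necessary and sufficient one, and to remove the smoothness of the noise. The following theorem illustrates this.

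**Theorem 1.1.** *Let $T\in(0,\infty)$ and $H=L^2(0,1)$. Let $Q$ be a bounded operator on $H$, let $W$ be a cylindrical Wiener process on $H$, and let $b\in C(\mathbb R)$ grow at most linearly. Consider*
$$dX_t=\big(X_t''-\tfrac12(X_t^2)'\big)\,dt+b(X_t)\,Q\,dW_t\tag{1.2}$$
*with Dirichlet boundary conditions, and let $\varphi\in C(H)$ grow at most polynomially. Then (1.2) has a weak solution for every initial value $x\in H$, and the following holds for viscosity sub- and supersolutions of (1.1) of polynomial growth (cf. Definition 2.4).*

*(i) On $[0,T)\times H$, the largest subsolution with initial value $\varphi$ is $\max\mathbb E[\varphi(X_t)]$, and the smallest supersolution is $\min\mathbb E[\varphi(X_t)]$. Both are taken over the weak solutions with $X_0=x$.*

*(ii) The comparison principle holds for (1.1) if and only if (1.2) is unique in law. In this case $\mathbb E[\varphi(X^x_t)]$ is continuous in $(t,x)$ and is the unique continuous viscosity solution with initial value $\varphi$.*

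*(iii) Uniqueness in law holds if $b$ is Lipschitz continuous. It also holds if $b$ is $\frac12$-Hölder continuous and $Q$ maps $H$ boundedly into $L^\infty(0,1)$.*

Theorem 1.1 follows from Corollary 6.2. Theorem 1.1 in [13] concerns $b(y)=y$ and $Q=(-\Delta)^{-1}$, whereas we allow $Q=\mathrm{Id}$. The notion of solution in [13] has no meaning for such noise. Ours is of the same type, and Proposition 6.3 shows that it is weaker than the one in [13, Theorem 1.1]. So our uniqueness statement contains the one given there.

Corollary 6.7 is the analogue for 2D-Navier–Stokes equations. It holds in the energy space, on every bounded open set and on the torus, and it allows transport noise. The corresponding result in [13] is posed on the torus in a smaller state space, and it assumes continuous dependence on the initial value. We do not treat those smaller state spaces.

There are two relevant approaches in the literature. The first proves comparison by doubling the variables. Hairer, Hutzenthaler & Jentzen [11, Theorem 4.16] treat locally Lipschitz coefficients in finite dimensions. The Hilbert space theory goes back to Lions [20] and Ishii [14]. Gozzi, Sritharan & Święch [9] treat periodic Navier–Stokes equations with additive noise, and Gautam & Mohan [8] treat a damped variant. Tang & Zhou [25] dispense with the customary $B$-continuity, for globally Lipschitz coefficients and Hilbert–Schmidt noise. Several of these works cover Hamilton–Jacobi–Bellman equations, which we do not consider.

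The second approach relates viscosity solutions to martingale problems. Bayraktar & Sîrbu [1] and Costantini & Kurtz [2] show that comparison implies uniqueness in law. A partial converse in [2] requires a range condition on the generator. We prove the converse without such a condition, by constructing a weak solution from any given subsolution. The construction combines the proof of Theorem 4.5.4 in Ethier & Kurtz [6] with convex duality in the spirit of Fleming & Vermes [7].

Finally, global solutions of (1.2) with white noise were constructed for bounded $b$ by Da Prato & Gątarek [4] and Gyöngy [10]. Han [12] allows unbounded coefficients on the line if the flux is subquadratic. We know of no earlier moment bound for (1.2) with white noise and general $b$ of linear growth, and we prove one in Section 5.

### 1.1 Notation

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $H$, $\|\cdot\|_q$ for $L^q$-norms, and $\|\cdot\|_{HS}$ for the norm of the space $HS(U,H)$ of Hilbert–Schmidt operators. We set $0\cdot\infty=0$. Functions on $H$ are also regarded as functions on $[0,T]\times H$. Polynomial growth means $|u(t,x)|\le C(1+\|x\|)^p$ for some $C$ and $p$. Constants $C$ may change from line to line.

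## 2 Main properties of viscosity solutions

In this section we define weak solutions and viscosity solutions, and we prove a compactness result.

### 2.1 Setting

**Setting 2.1.** Let $T\in(0,\infty)$. Let $H,U,V$ be real separable Hilbert spaces with $V\subseteq H$ continuously, and put $\|x\|_V=\infty$ for $x\notin V$. Let $(e_k)\subseteq V$ be an orthonormal basis of $H$, and write $x_k=\langle x,e_k\rangle$. Let $\mu_k\in C(V,\mathbb R)$ and $\sigma_k\in C(V,U)$ satisfy
$$|\mu_k(x)|+\|\sigma_k(x)\|_U^2\le C_k(1+\|x\|_V^2).$$
A *test function* is a $C^2$-function $\psi$ of $t$ and of finitely many $x_k$. For $x\in V$ put
$$L\psi=\sum_k\mu_k\partial_k\psi+\tfrac12\sum_{j,k}\langle\sigma_j,\sigma_k\rangle_U\,\partial_j\partial_k\psi,\qquad\mathcal G\psi=L\psi-\partial_t\psi.$$

Here $\sigma_k(x)$ stands for $B(x)^*e_k$, and (1.1) is understood with this operator $L$.

**Definition 2.2 (Weak solutions).** A *local solution* from $x\in H$ consists of a filtered probability space, a cylindrical Wiener process $W$ on $U$, a stopping time $\tau\le T$, and a continuous adapted $H$-valued process $X$ such that $\int_0^\tau\|X_s\|_V^2\,ds<\infty$ and
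$$\langle X_s,e_k\rangle=x_k+\int_0^{s\wedge\tau}\mu_k(X_r)\,dr+\int_0^{s\wedge\tau}\langle\sigma_k(X_r),dW_r\rangle_U\quad\text{for all }k,s.$$
It is *bounded* if $\sup_s\|X_s\|$ is bounded by a constant. We denote by $\mathcal S(t,x)$ the class of local solutions from $x$ with $\tau\equiv t$. *Uniqueness in law* means that, for all $(t,x)$, the elements of $\mathcal S(t,x)$ have the same law.

Up to an extension of the probability space, the integral equations are equivalent to the following: $\psi(X_s)-\int_0^{s\wedge\tau}L\psi(X_r)\,dr$ is a local martingale for all $\psi=x_k$ and $\psi=x_jx_k$. This is the martingale representation theorem [5, Theorem 8.2], applied after multiplying the $k$-th coordinate by $2^{-k}(1+C_k)^{-1}$.

### 2.2 Definition and basic properties of viscosity solutions

As in [14] and [13], we add a singular function $h$ to the test functions. In our definition $Lh$ enters only through an upper bound $K(\|x\|)-\rho(x)$, which we abbreviate by $K-\rho$.

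**Definition 2.3 (Penalties and gauges).** A *penalty* is a triple $(h,\rho,K)$ such that

- $h\colon H\to[0,\infty]$ has compact sublevel sets;
- the sublevel sets of $\rho\colon H\to[0,\infty]$ are compact subsets of $V$;
- for all $R,\eta>0$ there is $C$ with $\|x\|_V^2\le\eta\rho(x)+C$ whenever $\|x\|\le R$;
- $K\colon[0,\infty)\to[0,\infty)$ is continuous and nondecreasing.

A penalty is a *gauge* if every bounded local solution from a point $x$ with $h(x)<\infty$ satisfies
$$\mathbb E\Big[h(X_\tau)+\int_0^\tau\rho(X_s)\,ds\Big]\le h(x)+\mathbb E\int_0^\tau K(\|X_s\|)\,ds.\tag{2.1}$$

**Definition 2.4 (Viscosity solution).** An upper semicontinuous $u\colon[0,T]\times H\to\mathbb R$ is a *subsolution of (1.1) relative to the penalty* $(h,\rho,K)$ if the following holds. Whenever $\psi$ is a test function, $\delta>0$, and $u-\psi-\delta h$ has a local maximum at $(t,x)\in(0,T)\times H$ with $h(x)<\infty$, then
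$$\rho(x)<\infty\quad\text{and}\quad\partial_t\psi(t,x)-L\psi(t,x)\le\delta\big(K(\|x\|)-\rho(x)\big).\tag{2.2}$$
We call $u$ a *viscosity subsolution* if it is a subsolution relative to every gauge. In either sense, $u$ is a supersolution if $-u$ is a subsolution, and a solution if it is both.

The *comparison principle* holds if every viscosity subsolution $u$ and every viscosity supersolution $v$ of polynomial growth with $u(0,\cdot)\le v(0,\cdot)$ satisfy $u\le v$ on $[0,T)\times H$.

We prove existence relative to all gauges at once. For uniqueness among continuous functions, a single penalty with $\{h<\infty\}$ dense suffices.

**Assumption 2.5.** (a) Every compact subset of $H$ lies in a sublevel set of $h$ for some gauge $(h,\rho,K)$ relative to which the zero function is a subsolution.

(b) For every $p\ge1$ there are $C,q$ such that $\mathbb E\sup_s\|X_s\|^p\le C(1+\|x\|)^q$ for every local solution from every $x\in H$.

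The next lemma is used to verify (a).

**Lemma 2.6 (Maximum principle).** *Let $(h,\rho,K)$ be a penalty with $h(x)=\sum_k\phi_k(x_k)$, where $\phi_k\in C^2(\mathbb R,[0,\infty))$ and $\phi_k'$ vanishes only at $0$. Assume that $\rho<\infty$ and $\sum_kL\phi_k\le K-\rho$ on the linear span of the $e_k$. Then the zero function is a subsolution relative to $(h,\rho,K)$.*

*Proof.* Let $\psi+\delta h$ have a local minimum at $(t,x)$, where $\psi$ depends on $t,x_1,\dots,x_n$. Varying $x_k$ shows that $x_k=0$ for $k>n$. For $m\ge n$ the test function $\psi+\delta\sum_{k\le m}\phi_k$ has a local minimum at $(t,x)$. Hence $\partial_t\psi=0$ and $L\psi+\delta\sum_{k\le m}L\phi_k\ge0$ there. Letting $m\to\infty$ gives (2.2). ∎

### 2.3 A compactness result

The following lemma lets us treat $\mathcal G\psi$ as if it were continuous on $H$.

**Lemma 2.7 (Approximation of the generator).** *Let $(h,\rho,K)$ be a penalty, let $\psi$ be a test function, and let $D=[0,T]\times\{\|x\|\le R\}$.*

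*(i) For every $\eta>0$ there is $C_\eta$ such that $|\mathcal G\psi|\le\eta\rho+C_\eta$ on $D\cap\{\rho<\infty\}$.*

*(ii) For $\delta>0$ the function $\mathcal G\psi-\delta\rho$, defined as $-\infty$ on $\{\rho=\infty\}$, is upper semicontinuous and bounded above on $D$.*

*(iii) Let Borel paths $\omega_n\colon[0,\infty)\to D$ converge uniformly to a continuous path $\omega$. Let $\kappa_n$ be measures such that $\kappa_n([0,s])\to s\wedge\tau$ uniformly in $s$, where $\tau<\infty$, and $\sup_n\int\rho(\omega_n)\,d\kappa_n<\infty$. Then $\int_0^\tau\rho(\omega)\,ds<\infty$, and uniformly in $s$,*
$$\int_{[0,s]}\mathcal G\psi(\omega_n)\,d\kappa_n\to\int_0^{s\wedge\tau}\mathcal G\psi(\omega)\,dr.$$

*Proof.* Item (i) follows from $|\mathcal G\psi|\le C(1+\|x\|_V^2)$. So $|\mathcal G\psi|\le\frac\eta3\rho+C'$ for some $C'$. Put $c=6C'/\eta$. On the compact set $D\cap\{\rho\le c\}$ the topologies of $V$ and $H$ agree, so $\mathcal G\psi$ is continuous there. Extend this restriction to a continuous function $g_\eta$ on $D$ with the same supremum norm. Then
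$$|\mathcal G\psi-g_\eta|\le\eta\rho\quad\text{on }D\cap\{\rho<\infty\}.$$
Hence $\mathcal G\psi-\delta\rho=\inf_{0<\eta<\delta}\big(g_\eta-(\delta-\eta)\rho\big)$. Since $\rho$ is lower semicontinuous, (ii) follows.

The convergence in (iii) holds for bounded continuous integrands. The function $\rho$ is an increasing limit of such functions, which gives $\int_0^\tau\rho(\omega)\,ds<\infty$. Replacing $\mathcal G\psi$ by $g_\eta$ and letting $\eta\to0$ completes the proof. ∎

**Lemma 2.8 (Compactness of local solutions).** *Let Assumption 2.5 hold, and let $(X^n,\tau^n)$ be local solutions from $x^n\to x$. Then a subsequence converges in law in $C([0,T],H)\times[0,T]$ to a local solution from $x$.*

*Proof.* Choose a gauge with $c_0=\sup_nh(x^n)<\infty$. Let $R>\sup_n\|x^n\|$, and let $\theta_n$ be the minimum of $\tau^n$ and the first time at which $\|X^n\|=R$. By (2.1),
$$\mathbb E\int_0^{\theta_n}\rho(X^n_s)\,ds\le c_0+TK(R),\qquad\mathbb P\Big(\sup_{s\le\theta_n}h(X^n_s)>c\Big)\le\frac{c_0+TK(R)}c.$$
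For the second bound, stop at the first point of a finite time grid where $h>c$, refine the grid, and use the lower semicontinuity of $h$. With Assumption 2.5(b), it follows that $\sup_sh(X^n_s)$ and $\int_0^{\tau^n}\rho(X^n_s)\,ds$ are tight.

On $\{\sup_s\|X^n_s\|\le R\}$, the drift and the quadratic variation of a fixed coordinate change by at most $\eta\int_0^{\tau^n}\rho(X^n_s)\,ds+C_\eta\ell$ over any time interval of length $\ell$. So each coordinate is tight. Since $h$ has compact sublevel sets, $X^n$ is tight in $C([0,T],H)$.

By Skorokhod's theorem we may assume that $X^n$, $\tau^n$ and $\int_0^{\tau^n}\rho(X^n_s)\,ds$ converge almost surely along a subsequence. By Lemma 2.7(iii), the limit satisfies $\int_0^\tau\|X_s\|_V^2\,ds<\infty$, and the local martingales following Definition 2.2 converge uniformly. A limit in law of continuous local martingales is a local martingale [15, Proposition IX.1.17], here for the filtration generated by $(X_s,s\wedge\tau)$. Thus $(X,\tau)$ is a local solution. ∎

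## 3 Uniqueness of viscosity solutions

The main result of this section is Theorem 3.3, which bounds any subsolution by its expectation along some weak solution. We first construct one step of a Markov chain by duality, and then let the step size tend to zero.

Throughout this section, $u$ is a subsolution of polynomial growth relative to a penalty $(h,\rho,K)$, which need not be a gauge. For $R>0$ put
$$O=(0,T)\times\{\|x\|<R\},\qquad\mathcal Y=(\overline O\times\{1\})\cup(\partial O\times\{0\}).$$
The last coordinate $\iota$ on $\mathcal Y$ records whether the chain continues.

**Lemma 3.1 (One step).** *For every $\varepsilon>0$ there is a Borel map $z\mapsto\pi_z$ from $\overline O\cap\{h<\infty\}$ to the probability measures on $\mathcal Y$ such that, for all polynomial test functions $\psi$,*
$$\int\big(h+\varepsilon\iota(\rho-K)\big)\,d\pi_z\le h(z),\qquad\int(\psi-\varepsilon\iota\,\mathcal G\psi)\,d\pi_z=\psi(z),\qquad\int u\,d\pi_z\ge u(z).\tag{3.1}$$

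*Proof.* Fix $z$. For a polynomial $\psi$ and $\delta>0$ define
$$f_{\psi,\delta}(y,\iota)=(u-\psi-\delta h)(y)-(u-\psi-\delta h)(z)+\varepsilon\iota\,\big(\mathcal G\psi+\delta(K-\rho)\big)(y).$$
These functions form a convex family $\mathcal F$. They are all finite precisely on $\mathcal Y_0=\{h+\iota\rho<\infty\}$. By Lemma 2.7(ii), each is upper semicontinuous and bounded above by $C-\delta h$.

We claim that $\sup f\ge0$ for every $f\in\mathcal F$. The function $u-\psi-\delta h$ attains its maximum over $\overline O$ at some point $y$, because $h$ has compact sublevel sets. If $y\in\partial O$, then $f(y,0)\ge0$. If $y\in O$, then $f(y,1)\ge0$ by (2.2).

For $f\in\mathcal F$ and $\eta>0$, the set of probability measures $\pi$ with $\int f\,d\pi\ge-\eta$ is closed and tight, hence compact. These sets have the finite intersection property. Indeed, otherwise there are $f_1,\dots,f_m$ and $\eta>0$ such that the convex hull of $(f_1,\dots,f_m)(\mathcal Y_0)$ misses $(-\eta,\infty)^m$. Separation then yields a convex combination of the $f_i$ that is at most $-\eta$ everywhere, contradicting the claim.

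So some $\pi$ satisfies $\int f\,d\pi\ge0$ for all $f\in\mathcal F$. Taking $f_{0,1}$ shows that $h+\iota\rho$ is integrable, and then so is $\iota\,\mathcal G\psi$. The first relation in (3.1) follows from $\psi=0$ and $\delta\to\infty$. The second follows by replacing $\psi$ with $c\psi$ and letting $c\to\pm\infty$. The third follows from $\psi=0$ and $\delta\to0$.

Conversely, (3.1) implies $\int f\,d\pi\ge0$ for all $f\in\mathcal F$. Thus the set of pairs $(z,\pi)$ satisfying (3.1) has nonempty compact sections. It is Borel, since monomials $\psi$ suffice. Such a set contains the graph of a Borel map [17, Theorem 18.18]. This completes the proof of Lemma 3.1. ∎

**Proposition 3.2 (A local solution attached to a subsolution).** *Let $t\in[0,T)$, $h(x)<\infty$ and $R>\|x\|$. There is a local solution from $x$ with $\tau\le t$ such that almost surely $\tau=t$ or $\|X_\tau\|=R$, and*
$$u(t,x)\le\mathbb E[u(t-\tau,X_\tau)].$$

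*Proof.* *Step 1: the chain.* Put $Z_0=(t,x)$ and $\iota_0=1$. If $\iota_{n-1}=1$, draw $(Z_n,\iota_n)$ from $\pi_{Z_{n-1}}$. Otherwise keep the state. Let $\Theta_n$ be the time component of $Z_n$. By (3.1), $u(Z_n)$ is a bounded submartingale, and
$$\psi(Z_n)-\varepsilon\sum_{j=1}^n\iota_j\,\mathcal G\psi(Z_j)\tag{3.2}$$
is a martingale for every polynomial $\psi$. In particular $\Theta_n+\varepsilon\sum_{j=1}^n\iota_j$ is a martingale. Therefore
$$h(Z_n)+K(R)\Theta_n+\varepsilon\sum_{j=1}^n\iota_j\rho(Z_j)$$
is a nonnegative supermartingale. For $\nu=\min\{n:\iota_n=0\}$ and $c_0=h(x)+K(R)t$ we obtain
$$\mathbb E[\varepsilon\nu]\le t+\varepsilon,\qquad\mathbb E\Big[\varepsilon\sum_{j\ge1}\iota_j\rho(Z_j)\Big]\le c_0,\qquad\mathbb P\Big(\sup_nh(Z_n)>c\Big)\le\frac{c_0}c.\tag{3.3}$$
Moreover $Z_\nu\in\partial O$ and $u(t,x)\le\mathbb E[u(Z_\nu)]$.

*Step 2: tightness.* Let $\xi$ be the time coordinate or one of the $x_k$, and put $d_n=\xi(Z_n)-\xi(Z_{n-1})$. On $\overline O$ and for $|c|\le R+T$,
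$$|\mathcal G(\xi-c)^2|\le C(1+\|x\|_V^2),\qquad|\mathcal G(\xi-c)^4|\le C(\xi-c)^2(1+\|x\|_V^2).$$
Apply (3.2) to these polynomials, conditionally on the past, with $c$ the current value of $\xi$. Use (3.3) and $\|x\|_V^2\le\eta\rho+C_\eta$. This gives $\mathbb E\sum_nd_n^2\le C$ and, for all $\eta>0$ and bounded stopping times $m\le m'\le m+\ell$,
$$\mathbb E\big(\xi(Z_{m'})-\xi(Z_m)\big)^2\le\eta+C_\eta\varepsilon\ell,\qquad\mathbb E\sum_nd_n^4\le\eta+C_\eta\varepsilon.$$
Put $Z^\varepsilon_s=Z_{\lfloor s/\varepsilon\rfloor}$ and $\tau^\varepsilon=\varepsilon\nu$. By the first estimate and Aldous' criterion [15, Theorem VI.4.5], $\xi(Z^\varepsilon)$ is tight in the Skorokhod space as $\varepsilon\to0$. By the second, its limits are continuous. Together with the last bound in (3.3), this shows that $Z^\varepsilon$ is tight with continuous limits.

*Step 3: the limit.* Put $\kappa^\varepsilon=\varepsilon\sum_{j\ge1}\iota_j\delta_{\varepsilon j}$. By Skorokhod's theorem we may assume that, along a subsequence and almost surely, $\tau^\varepsilon\to\tau$, the integrals $\int\rho(Z^\varepsilon)\,d\kappa^\varepsilon$ converge, and $Z^\varepsilon\to Z=(\Theta,X)$ uniformly.

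At each fixed time, the time-changed martingales (3.2) are uniformly integrable by Lemma 2.7(i) and (3.3). Lemma 2.7(iii) therefore shows that $\int_0^\tau\rho(X_s)\,ds<\infty$ and that
$$\psi(Z_s)-\int_0^{s\wedge\tau}\mathcal G\psi(Z_r)\,dr$$
is a martingale for the filtration generated by $(Z_s,s\wedge\tau)$. Taking the time coordinate and its square, we see that $\Theta_s+s\wedge\tau$ is a continuous martingale with zero quadratic variation. Hence $\Theta_s=t-s\wedge\tau$ and $\tau\le t$, and $(X,\tau)$ is a local solution.

Since $Z_\tau\in\partial O$ and $t<T$, we have $\tau=t$ or $\|X_\tau\|=R$. The inequality $u(t,x)\le\mathbb E[u(Z^\varepsilon_{\tau^\varepsilon})]$ passes to the limit because $u$ is bounded and upper semicontinuous on $\overline O$. This completes the proof of Proposition 3.2. ∎

**Theorem 3.3 (A solution attached to a subsolution).** *Let Assumption 2.5 hold, let $t\in[0,T)$, and let $h(x)<\infty$. Then there is $X\in\mathcal S(t,x)$ with*
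$$u(t,x)\le\mathbb E[u(0,X_t)].$$

*Proof.* Let $(X^R,\tau^R)$ be given by Proposition 3.2. By Assumption 2.5(b), $\mathbb P(\tau^R<t)\le C/R$, and the variables $u(t-\tau^R,X^R_{\tau^R})$ are uniformly integrable. By Lemma 2.8 a subsequence converges in law, as $R\to\infty$, to some $X\in\mathcal S(t,x)$. The upper semicontinuity of $u$ gives the assertion. ∎

## 4 Existence of viscosity solutions

In this section we prove our main theorem, Theorem 4.2. Let Assumption 2.5 hold, and let $\varphi\in C(H)$ have polynomial growth.

Theorem 3.3 with $u=0$ shows that $\mathcal S(t,x)\ne\emptyset$ for all $x\in H$ and $t<T$. Lemma 2.8 extends this to $t=T$. Define
$$\overline u(t,x)=\sup_{X\in\mathcal S(t,x)}\mathbb E[\varphi(X_t)],\qquad\underline u(t,x)=\inf_{X\in\mathcal S(t,x)}\mathbb E[\varphi(X_t)].$$

We use the standard conditioning property of martingale problems. Let $X\in\mathcal S(t,x)$, and let $\theta\le t$ be a stopping time of the canonical filtration. Then, given the past up to $\theta$, the process $X_{\theta+\cdot}$ almost surely has the law of an element of $\mathcal S(t-\theta,X_\theta)$. The proof in [24, Theorem 6.1.3] applies, since the path space is Polish and countably many test functions suffice.

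The next proposition adapts the corresponding result of [2] to singular test functions.

**Proposition 4.1 (Extremal expectations are semisolutions).** *The supremum defining $\overline u$ is attained, and $\overline u$ is a viscosity subsolution of polynomial growth.*

*Proof.* Assumption 2.5(b) gives polynomial growth and uniform integrability. Lemma 2.8 then shows that the supremum is attained and that $\overline u$ is upper semicontinuous.

Let $(h,\rho,K)$ be a gauge, and let $\overline u-\psi-\delta h$ have a local maximum at $(t,x)$, with $h(x)<\infty$. Suppose that (2.2) fails. By Lemma 2.7(ii) there are $\eta>0$ and a closed ball $N\subseteq(0,T)\times H$ around $(t,x)$ on which $\mathcal G\psi+\delta(K-\rho)\le-\eta$. We take $N$ so small that $(t,x)$ is a maximum point on $N$.

Let $X\in\mathcal S(t,x)$ be optimal, and let $\theta>0$ be the first time at which $(t-s,X_s)$ hits $\partial N$. Conditioning, maximality, Itô's formula and (2.1) give
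$$\begin{aligned}0&\le\mathbb E[\overline u(t-\theta,X_\theta)]-\overline u(t,x)\\&\le\mathbb E[(\psi+\delta h)(t-\theta,X_\theta)]-(\psi+\delta h)(t,x)\\&\le\mathbb E\int_0^\theta\big(\mathcal G\psi+\delta(K-\rho)\big)(t-s,X_s)\,ds\le-\eta\,\mathbb E[\theta]<0.\end{aligned}$$
The stochastic integral has mean zero by (2.1) and Lemma 2.7(i). This contradiction completes the proof. ∎

**Theorem 4.2 (Viscosity solutions and uniqueness in law).** *Assume Setting 2.1 and Assumption 2.5.*

*(i) The function $\overline u$ is a viscosity subsolution with initial value $\varphi$. If $u$ is a subsolution of polynomial growth relative to some penalty and $u(0,\cdot)\le\varphi$, then $u\le\overline u$ on $[0,T)\times\{h<\infty\}$. If $u$ is moreover a viscosity subsolution, then $u\le\overline u$ on $[0,T)\times H$. The symmetric statements hold for $\underline u$ and supersolutions.*

*(ii) The comparison principle holds if and only if uniqueness in law holds.*

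*(iii) If uniqueness in law holds, then $\mathbb E[\varphi(X^x_t)]$ is a continuous viscosity solution. Let $u$ be continuous and of polynomial growth, with $u(0,\cdot)=\varphi$. If $u$ is a solution relative to one penalty with $\{h<\infty\}$ dense in $H$, or a viscosity solution, then $u(t,x)=\mathbb E[\varphi(X^x_t)]$.*

*Proof.* Item (i) follows from Proposition 4.1, Theorem 3.3 and Assumption 2.5(a), applied also to $-\varphi$.

Assume uniqueness in law, and let $u,v$ be as in the comparison principle. Theorem 3.3, applied to $u$ and $-v$, gives
$$u(t,x)\le\mathbb E[u(0,X^x_t)]\le\mathbb E[v(0,X^x_t)]\le v(t,x).$$
Conversely, the comparison principle gives $\overline u=\underline u$ on $[0,T)\times H$ for every bounded continuous $\varphi$. So the law of $X_t$ is determined by $(t,x)$ for $t<T$, and by path continuity for $t=T$. The conditioning property then determines all finite-dimensional distributions. This proves (ii).

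Under uniqueness in law, $\overline u=\underline u$ is both upper and lower semicontinuous. So (iii) follows from (i) and continuity. ∎

## 5 Regularity estimates

In this section we verify Assumption 2.5(b) for Burgers equations. For white noise the Itô correction of $\|X\|^2$ is infinite. We therefore bound the $L^1$-norm first (Lemma 5.4) and deduce the $L^2$-bound from it (Proposition 5.5).

**Setting 5.1.** Let $V=H=L^2(0,1)$, $e_k(r)=\sqrt2\sin(k\pi r)$ and $\lambda_k=\pi^2k^2$. Let $c>0$, and let $Q\colon U\to H$ be bounded and linear. Let $b\colon(0,1)\times\mathbb R\to\mathbb R$ be measurable and continuous in its second variable, with $|b(r,y)|\le c(1+|y|)$. Let $B_0\colon H\to HS(U,H)$ satisfy $\|B_0(x)\|_{HS}\le c(1+\|x\|)$, and let each $x\mapsto B_0(x)^*e_k$ be continuous. Put $B(x)=B_0(x)+b(\cdot,x)Q$, that is,
$$B(x)^*v=B_0(x)^*v+Q^*\big(b(\cdot,x)v\big)\quad\text{for }v\in L^\infty,$$
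and put
$$\mu_k(x)=-\lambda_kx_k+\tfrac12\int_0^1x^2e_k'\,dr,\qquad\sigma_k(x)=B(x)^*e_k.$$

This is an instance of Setting 2.1, and
$$\|B(x)^*v\|_U\le C\min\big\{(1+\|x\|)\|v\|_\infty,\ (1+\|x\|_4)\|v\|_4\big\}.\tag{5.1}$$
Let $S_t$ be the Dirichlet heat semigroup and $G_t$ its kernel. Let $C_0$ be the space of continuous functions on $[0,1]$ vanishing at both ends. We use the standard bounds, for $1\le p\le q\le\infty$,
$$\|S_tv\|_q\le Ct^{-\frac12(\frac1p-\frac1q)}\|v\|_p,\qquad\|S_t(v')\|_q\le Ct^{-\frac12-\frac12(\frac1p-\frac1q)}\|v\|_p.\tag{5.2}$$

### 5.1 Stochastic convolutions

The next lemma is an application of the factorization method [5, Section 5.3]. The use of a damping parameter $\alpha$ follows Da Prato & Debussche [3].

**Lemma 5.2 (Damped convolutions).** *Let $(q,E)$ be $(\infty,L^4)$ or $(4,C_0)$. Let $\Gamma$ be predictable with $\|\Gamma_s^*v\|_U\le f_s\|v\|_q$ for a bounded process $f$. For $\alpha\ge0$ the process $Z_t=\int_0^te^{-\alpha(t-s)}S_{t-s}\Gamma_s\,dW_s$ is continuous in $E$, and for $p>24$ and $t\le T$,*
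$$\mathbb E\sup_{s\le t}\|Z_s\|_E^p\le C_p(1+\alpha)^{-p/16}\,\mathbb E\int_0^tf_s^p\,ds.$$

*Proof.* Put $\Xi_t=\int_0^t(t-s)^{-1/16}e^{-\alpha(t-s)}S_{t-s}\Gamma_s\,dW_s$. Then $Z_t$ is a constant multiple of
$$\int_0^t(t-s)^{-15/16}e^{-\alpha(t-s)}S_{t-s}\Xi_s\,ds.$$
Let $H^{1/4}\subseteq L^4$ be the domain of $(-\Delta)^{1/8}$. By Hölder's inequality and (5.2), this integral operator maps $L^p(0,T;H^{1/4})$ to $C([0,T],H^{1/4})$ and $L^p(0,T;L^p)$ to $C([0,T],C_0)$, uniformly in $\alpha$. In the first and second case, respectively, we have
$$\|S_t\Gamma_s\|^2_{HS(U,H^{1/4})}\le Cf_s^2\sum_kk^{1/2}e^{-2\lambda_kt}\le Cf_s^2t^{-3/4},\qquad\|\Gamma_s^*G_t(r,\cdot)\|_U^2\le Cf_s^2t^{-3/4}.$$
The Burkholder–Davis–Gundy inequality and Young's convolution inequality thus bound $\mathbb E\int_0^t\|\Xi_s\|^p\,ds$, in $H^{1/4}$ or in $L^p$ respectively, by
$$C_p\Big(\int_0^Ts^{-7/8}e^{-2\alpha s}\,ds\Big)^{p/2}\,\mathbb E\int_0^tf_s^p\,ds.$$
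This proves the assertion. ∎

**Lemma 5.3 (Regularity).** *Every bounded local solution satisfies $\int_0^\tau\|X_s\|_4^4\,ds<\infty$ and $X\in C((0,\tau],C_0)$ almost surely.*

*Proof.* Solving the equation for each coordinate gives, for $t\le\tau$,
$$X_t=S_tx-\tfrac12\int_0^tS_{t-s}(X_s^2)'\,ds+\int_0^tS_{t-s}B(X_s)\,dW_s.\tag{5.3}$$
Both integrals are continuous in $L^4$, by (5.1), (5.2) and Lemma 5.2. Since $\|S_tx\|_4\le Ct^{-1/8}\|x\|$, we obtain the first claim and $X\in C((0,\tau],L^4)$. Now restart (5.3) at any $t_0>0$ and localize in $\|X\|_4$. The second bound in (5.1), (5.2) and Lemma 5.2 show that all three terms are continuous in $C_0$ on $(t_0,\tau]$. ∎

### 5.2 Moment bounds

Total mass estimates for white noise go back to Mueller [22]. In the next lemma, a tilted weight turns the Burgers flux into a negative drift, which absorbs the quadratic variation.

**Lemma 5.4 ($L^1$-bound).** *For every $p\ge1$ there is $C_p$ such that every bounded local solution from $x$ satisfies $\mathbb E\sup_s\|X_s\|_1^p\le C_p(1+\|x\|)^p$.*

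*Proof.* Let $\ell=\max\{1,32c^2\}$ and $\alpha\ge1$. Split $1_{\{s\le\tau\}}B(X_s)=\Gamma^1_s+\Gamma^2_s$, where
$$\Gamma^1_s=1_{\{s\le\tau\}}\,b(\cdot,X_s)\,1_{\{|X_s|\le\ell+2\}}\,Q.$$
Let $Z$ be the convolution of $\Gamma^1$ from Lemma 5.2, and put $\zeta=\tau\wedge\inf\{t:\|Z_t\|_\infty\ge1\}$. Then $\mathbb P(\zeta<\tau)\le C_p\alpha^{-p/16}$ for all $p>24$. Up to time $\tau$, the process $Y=X-Z$ solves
$$dY=\big(Y''-\tfrac12(X^2)'+\alpha Z\big)\,dt+\Gamma^2\,dW.$$

Choose $\phi\in C^2(\mathbb R)$ with $\phi=0$ on $(-\infty,0]$, $\phi'=1$ on $[\ell,\infty)$ and $0\le\phi''\le2/\ell$. Define
$$\Psi(y)=\int_0^1\Big((2-r)\,\phi(y(r))+(1+r)\,\phi(-y(r))\Big)\,dr,$$
so that $\|y\|_1-\ell\le\Psi(y)\le2\|y\|_1$.

We apply Itô's formula to $\Psi(Y^\varepsilon)$, where $Y^\varepsilon=S_\varepsilon Y$. We have $S_\varepsilon(X^2)'=J_\varepsilon'$, where $J_\varepsilon$ is the Neumann heat semigroup at time $\varepsilon$ applied to $X^2$. Integrate by parts. There are no boundary terms, since $\phi'(0)=0$, and $\int\phi'(\pm Y^\varepsilon)(Y^\varepsilon)'=0$. Using $-v^2+\frac12vw\le\frac1{16}w^2$, we find that before time $\zeta$ the drift is at most
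$$-\tfrac12\int\phi'(|Y^\varepsilon|)J_\varepsilon+\tfrac18\int\phi''(|Y^\varepsilon|)J_\varepsilon^2+2\alpha+\int\phi''(|Y^\varepsilon|)\,\|(\Gamma^2)^*G_\varepsilon(r,\cdot)\|_U^2\,dr.\tag{5.4}$$

Fix $t_0>0$. By Lemma 5.3, $Y^\varepsilon\to Y$ and $J_\varepsilon\to X^2$ uniformly on $[t_0,\zeta]\times[0,1]$. Since $|X-Y|\le1$, the limit of the first two terms of (5.4) is at most $-\frac12\|X\|^2+C$. The last term is at most
$$\frac4\ell\|B_0(X)\|_{HS}^2+2\|Q\|^2\iint\phi''(|Y^\varepsilon(r)|)\,G_\varepsilon(r,r')^2\,b(r',X(r'))^2\,1_{\{|X(r')|>\ell+2\}}\,dr'\,dr.$$
The first summand is at most $\frac14(1+\|X\|^2)$. For small $\varepsilon$, the integrand of the second vanishes unless $|X(r)|\le\ell+\frac32$ and $|X(r')|>\ell+2$. By uniform continuity, such points $r,r'$ are a fixed positive distance apart. So the second summand tends to zero, uniformly on $[t_0,\zeta]$.

The stochastic integrals converge by (5.1) and dominated convergence. Letting $\varepsilon\to0$ and then $t_0\to0$ gives, for $t\le\zeta$,
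$$\Psi(Y_t)+\tfrac14\int_0^t\|X_s\|^2\,ds\le2\|x\|+C\alpha+M_t,$$
where $M$ is a continuous local martingale with $\langle M\rangle_t\le C_1\int_0^t(1+\|X_s\|^2)\,ds$. For $\theta=1/(4C_1)$, the exponential martingale inequality gives $\mathbb P(\sup_t(M_t-\theta\langle M\rangle_t)\ge\alpha)\le e^{-2\theta\alpha}$. Consequently, for all $\alpha\ge1$ and $p>24$,
$$\mathbb P\Big(\sup_s\|X_s\|_1>2\|x\|+C\alpha\Big)\le e^{-2\theta\alpha}+C_p\alpha^{-p/16}.$$
The constants do not depend on the solution. This completes the proof of Lemma 5.4. ∎

**Proposition 5.5 ($L^2$-bound).** *In Setting 5.1, every local solution from $x$ satisfies $\mathbb E\sup_s\|X_s\|^p\le C_p(1+\|x\|)^{3p}$ for all $p\ge1$.*

*Proof.* By stopping, we may assume that the solution is bounded. We may also assume $p>24$. Let $Z$ be the undamped convolution of $1_{\{s\le\tau\}}B(X_s)$, and put $Y=X-Z$. Fix $t$, and put $A=\sup_s\|X_s\|_1$ and $N=\sup_{s\le t}\|Z_s\|_4$.

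We have $\partial_sY=Y''-\frac12(X^2)'$, and $X^2\in L^2(0,\tau;L^2)$ by Lemma 5.3. So $Y\in L^2(0,\tau;H^1_0)$, and the energy identity holds. With $D=\|Y_s'\|$ it gives, for almost all $s\le t\wedge\tau$,
$$\tfrac12\tfrac d{ds}\|Y\|^2=-D^2+\int\big(YZ+\tfrac12Z^2\big)Y'\le D\big(-D+N\|Y\|_4+\tfrac12N^2\big).$$
Write $Y=(Y-S_\varepsilon Y)+S_\varepsilon X-S_\varepsilon Z$. Then, for all $\varepsilon>0$,
$$\|Y\|\le C(\varepsilon^{1/2}D+\varepsilon^{-1/4}A)+N,\qquad\|Y\|_4\le C(\varepsilon^{3/8}D+\varepsilon^{-3/8}A)+N.$$
Optimizing in $\varepsilon$ gives $\|Y\|\le CA^{2/3}D^{1/3}+N$ and $\|Y\|_4\le C(AD)^{1/2}+N$.

Hence $\frac d{ds}\|Y\|^2\le0$ unless $D\le C(1+A)N^2$. In the latter case
$$\|Y\|\le C(1+A)N^{2/3}+N\le C(1+A)^3+2N.$$
It follows that $\sup_{s\le t}\|X_s\|\le\|x\|+C(1+A)^3+3N$. Lemmas 5.2 and 5.4 and (5.1) now give
$$\mathbb E\sup_{s\le t}\|X_s\|^p\le C_p(1+\|x\|)^{3p}+C_p\int_0^t\mathbb E\|X_s\|^p\,ds.$$
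Gronwall's lemma completes the proof. ∎

## 6 Application

In this section we construct gauges for both equations and apply Theorem 4.2. We use that pathwise uniqueness implies uniqueness in law [19].

### 6.1 Stochastic Burgers equations

For white noise, $Lh$ is infinite when $h$ is a squared Sobolev norm of nonnegative order. The gauge in the next lemma is instead very flat on the scale $|x_k|\approx1/k$ of the fluctuations.

**Lemma 6.1 (Gauges for Burgers equations).** *Assume Setting 5.1, let $1\le w_k\le k$ with $w_k\uparrow\infty$, and put*
$$\phi_k(y)=w_k\frac{k^9y^{14}}{1+k^9y^{12}},\qquad h(x)=\sum_k\phi_k(x_k),\qquad\rho(x)=\sum_k\lambda_k\phi_k(x_k).$$
*Then $(h,\rho,K)$ is a gauge for $K(s)=C(1+s)^{28}$ with $C$ large, and Assumption 2.5(a) holds.*

*Proof.* The functions $h\le\rho$ are lower semicontinuous, and $x_k^2\le k^{-3/2}+2\phi_k(x_k)/w_k$. So their sublevel sets are compact, and $(h,\rho,K)$ is a penalty. Since $h(x)\le\sum_kw_kx_k^2$, the function $h$ is bounded on a given compact set if $w_k$ grows slowly enough.

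We have $2\phi_k\le y\phi_k'\le14\phi_k$ and $y^2|\phi_k''|\le C\phi_k$. With $m=1+\|x\|$ we also have $|\mu_k(x)+\lambda_kx_k|\le Ckm^2$ and $\|\sigma_k(x)\|_U\le Cm$. If $x_k=0$, then $L\phi_k=0$. Otherwise
$$L\phi_k\le\phi_k(x_k)\Big(-2\lambda_k+\frac{Ckm^2}{|x_k|}+\frac{Cm^2}{x_k^2}\Big).$$
If $|x_k|\ge C_1m^2/k$ with $C_1$ large, the bracket is at most $-\lambda_k$. If $|x_k|<C_1m^2/k$, then
$$L\phi_k+\lambda_k\phi_k\le Cw_kk^9x_k^{12}m^4\le Ck^{-2}m^{28}.$$
Thus $\sum_{k\le n}(L\phi_k+\lambda_k\phi_k)\le K$ for every $n$. Itô's formula for $\sum_{k\le n}\phi_k$ and monotone convergence give (2.1). Lemma 2.6 shows that zero is a subsolution. ∎

**Corollary 6.2 (Stochastic Burgers equations).** *In Setting 5.1, weak solutions exist for all initial values and all assertions of Theorem 4.2 hold. Each of the following conditions implies uniqueness in law.*

*(a) For some $\gamma\in[0,\frac12)$ and every $R$, all $x,y$ with $\|x\|,\|y\|\le R$ satisfy*
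$$\sum_k\lambda_k^{-2\gamma}\|\sigma_k(x)-\sigma_k(y)\|_U^2\le C_R\|x-y\|^2.$$
*This holds if $B_0$ is Lipschitz continuous on bounded sets and $b(r,\cdot)$ is Lipschitz continuous uniformly in $r$.*

*(b) $B_0=0$, the operator $Q$ maps $U$ boundedly into $L^\infty$, and*
$$|b(r,y)-b(r,\tilde y)|^2\le C\big(|y-\tilde y|+|y-\tilde y|^2\big).$$

*Proof.* Assumption 2.5 holds by Lemma 6.1 and Proposition 5.5. Let $X,\tilde X$ be solutions with the same initial value and the same Wiener process. Put $D=X-\tilde X$, and let $\theta$ be the first time at which one of the two norms reaches $R$.

Under (a), (5.2) and (5.3) show that $g(t)=\mathbb E[1_{\{t\le\theta\}}\|D_t\|^2]$ satisfies
$$g(t)\le C_R\int_0^t\big((t-s)^{-3/4}+(t-s)^{-2\gamma}\big)g(s)\,ds.$$
Hence $g=0$. The stated sufficient condition gives (a) with $\gamma=3/8$.

Under (b), $\sum_n(Qv_n)^2\le C$ almost everywhere for any orthonormal basis $(v_n)$ of $U$. So $B$ is Hilbert–Schmidt. By Lemma 5.3 and the linear theory, both stopped solutions lie in $L^2(0,\theta;H^1_0)$. Take the Yamada–Watanabe functions $\chi_n\uparrow|\cdot|$, which satisfy $0\le|y|\chi_n''(y)\le2/n$ and $\operatorname{supp}\chi_n''\subseteq[-1,1]$; see [16, Section 5.2]. By Itô's formula, the drift of $\int\chi_n(D)$ is at most
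$$\int\chi_n''(D)\Big(-(D')^2+\tfrac12(X+\tilde X)DD'+C|D|\Big)\le\frac Cn\big(1+\|X\|^2+\|\tilde X\|^2\big).$$
Letting $n\to\infty$ gives $\mathbb E\|D_{t\wedge\theta}\|_1=0$. ∎

The next proposition relates Definition 2.4 to the notion of solution in [13]. Its hypothesis holds for the noise in [13, Theorem 1.1].

**Proposition 6.3 (Consistency with Ishii's notion).** *Assume Setting 5.1. Suppose that, for some $\epsilon>0$ and a nondecreasing function $K_0$,*
$$\|B(x)\|^2_{HS(U,H^1_0)}\le K_0(\|x\|)\big(1+\|x''\|^{2-\epsilon}\big)\quad\text{for }x\in H^2\cap H^1_0.$$
*Put $h(x)=\frac12\|x'\|^2$ on $H^1_0$ and $\rho(x)=\frac12\|x''\|^2$ on $H^2\cap H^1_0$, with value $\infty$ elsewhere. Then there is $K$ such that every continuous subsolution of (1.1) relative to $h$ in the sense of [13, Definition 2.5] is a subsolution relative to the penalty $(h,\rho,K)$.*

*Proof.* Since $\|xx'\|\le C\|x\|^{5/4}\|x''\|^{3/4}$, Young's inequality provides $K$ with
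$$-\|x''\|^2+\langle xx',x''\rangle+\tfrac12\|B(x)\|^2_{HS(U,H^1_0)}\le K-\rho.$$
Let $u-\psi-\delta h$ have a local maximum at $(t,x)$. By [13, Corollary 2.10], there are $x^n\in H^2\cap H^1_0$ with $x^n\to x$ in $H$, and $(q_n,p_n,\Sigma_n)\to(\partial_t\psi,D\psi,D^2\psi)(t,x)$ in norm, such that
$$q_n-\langle(x^n)''-x^n(x^n)',p_n\rangle-\tfrac12\operatorname{tr}\big(B(x^n)^*\Sigma_nB(x^n)\big)-\delta(K-\rho)(x^n)\le o(1).$$
Replacing $(q_n,p_n,\Sigma_n)$ by its limit changes the left side by $o(1)(1+\rho(x^n))$. Since $\mu_k$ and $\sigma_k$ are continuous on $H$, we obtain
$$(\partial_t\psi-L\psi)(t,x)-\delta K(\|x\|)+(\delta-o(1))\rho(x^n)\le o(1).$$
The lower semicontinuity of $\rho$ gives (2.2). ∎

### 6.2 Stochastic 2D-Navier–Stokes equations

**Setting 6.4.** Let $\mathcal O$ be a bounded open subset of $\mathbb R^2$ or the torus $\mathbb R^2/\mathbb Z^2$. Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the smooth, compactly supported, divergence-free vector fields, with $\|x\|_V^2=\|x\|^2+\|\nabla x\|^2$. Let $(e_k)$ be the Stokes eigenbasis, so that $\lambda_k=\|e_k\|_V^2\uparrow\infty$. The form $\beta(x,y,z)=\int(x\cdot\nabla y)\cdot z$ and the $L^4$-norm satisfy
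$$\beta(x,y,y)=0,\qquad|\beta(x,y,z)|\le\|x\|_4\|y\|_V\|z\|_4,\qquad\|x\|_4^2\le C\|x\|\|x\|_V.\tag{6.1}$$
Let $F\colon V\to V'$ and $B_1\colon V\to HS(U,H)$ be Lipschitz continuous. Assume that $\|B_1(x)^*x\|_U\le C(1+\|x\|^2)$ and that, for some $a>0$,
$$2\langle F(x)-F(y),x-y\rangle+\|B_1(x)-B_1(y)\|_{HS}^2\le-4a\|x-y\|_V^2+C\|x-y\|^2.\tag{6.2}$$
Let $B_0\colon V\to HS(U,H)$ satisfy $\|B_0(x)\|_{HS}\le C(1+\|x\|)$, and let it be continuous for the norm of $H$ on each $V$-bounded set. Put $B=B_0+B_1$ and
$$\mu_k(x)=\langle F(x),e_k\rangle-\beta(x,x,e_k),\qquad\sigma_k(x)=B(x)^*e_k.$$

**Remark 6.5 (Examples).** The basic example is $F(x)=\nu\Delta x+f$ with $\nu>0$ and $f\in V'$, and $B_1=0$.

For transport noise, let $\xi_n$ be divergence-free fields with $\sum_n|\xi_n\cdot v|^2\le\kappa|v|^2$ for $v\in\mathbb R^2$. Let $T_nx$ be the projection of $(\xi_n\cdot\nabla)x$ onto $H$, and put $B_1(x)=(T_nx)_n$. Then $B_1(x)^*x=0$, and (6.2) holds if $\kappa<2\nu$. In the Stratonovich case, $\langle F(x),y\rangle$ contains the additional term $-\frac12\sum_n\langle T_nx,T_ny\rangle$, and (6.2) holds for every $\kappa$.

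The next lemma builds a gauge from a very sparse sequence of frequencies. It needs no regularity of the boundary and no additional regularity of the noise.

**Lemma 6.6 (Gauges for Navier–Stokes equations).** *In Setting 6.4, Assumption 2.5 holds.*

*Proof.* *Step 1: the frequencies.* Fix a compact subset of $H$. We choose $0=N_0<N_1<\cdots$ inductively. Let $P_j$ be the projection onto the first $N_j$ modes, and put $P_j^\perp=\mathrm{Id}-P_j$. Put $\Lambda_0=1$ and $\Lambda_j=\lambda_{N_j}$. For $j\ge1$ take $N_j$ so large that $\Lambda_j\ge16^j\Lambda_{j-1}^2$, that $\|P_j^\perp x\|\le2^{-j}$ on the compact set, and that
$$\|P_j^\perp F(P_{j-1}x)\|_{V'}+\|P_j^\perp B_1(P_{j-1}x)\|_{HS}+\|P_j^\perp B_0(x)\|_{HS}\le2^{-j}(1+\|x\|_V)\tag{6.3}$$
for all $x\in V$ with $\|x\|\le j$. For the first two terms this is possible because $P_{j-1}x$ ranges over a compact subset of $V$. For the third, use the growth bound when $\|x\|_V$ is large, and the compactness of $V$-balls in $H$ otherwise.

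Put $q_j=\|P_j^\perp x\|_V$ and
$$h(x)=\sum_{j\ge0}\|P_j^\perp x\|^2,\qquad\rho(x)=a\sum_{j\ge0}q_j^2.$$
Thus $h=\sum_kw_kx_k^2$ and $\rho=a\sum_kw_k\lambda_kx_k^2$ with $w_k\uparrow\infty$, and $h$ is bounded on the given compact set. Since $q_j$ decreases,
$$\|x\|_V^2\le\Lambda_m\|x\|^2+\frac1{m+1}\sum_{j\le m}q_j^2\quad\text{for all }m.\tag{6.4}$$
So $h$ and $\rho$ have the properties required of a penalty.

*Step 2: the drift.* By Itô's formula [21, Theorem 4.2.5], the drift of $\|P_j^\perp X\|^2$ is $\ell_j(X)$, where
$$\ell_j(x)=2\langle F(x),P_j^\perp x\rangle-2\beta(x,x,P_j^\perp x)+\|P_j^\perp B(x)\|_{HS}^2.$$
By (6.2) with $y=0$, we have $\ell_0\le-2aq_0^2+C(1+\|x\|^2)$. Now let $j\ge1$ and $\|x\|\le R$. Put
$$d_j=\|(P_j-P_{j-1})x\|_V,\qquad r_j=d_j+2^{-j}(1+q_0),$$
so that $\sum_{j\ge1}r_j^2\le C(1+q_0^2)$.

The inequalities $\|P_jx\|_V^2\le\Lambda_j\|P_jx\|^2$ and $\Lambda_j\|P_j^\perp x\|^2\le q_j^2$ imply $\|P_j^\perp x\|\,q_0\le\|x\|\,q_j$. With (6.1) we obtain
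$$\|x\|_4\|P_j^\perp x\|_4\le Cq_j\min\big\{R,\ (Rq_0)^{1/2}\Lambda_j^{-1/4}\big\}.$$
Moreover $\|P_jx\|_V\le d_j+\Lambda_{j-1}^{1/2}R$ and $\Lambda_{j-1}^{1/2}\Lambda_j^{-1/4}\le2^{-j}$. Therefore
$$|\beta(x,x,P_j^\perp x)|=|\beta(x,P_jx,P_j^\perp x)|\le C_Rr_jq_j.$$

Next, Lipschitz continuity and (6.3) give
$$\|P_j^\perp F(P_jx)\|_{V'}+\|P_j^\perp(B_1(P_jx)+B_0(x))\|_{HS}\le C_Rr_j,$$
where the finitely many $j<R$ only affect the constant. Apply (6.2) with $y=P_jx$, and use $\|B_1(x)-B_1(P_jx)\|_{HS}\le Cq_j$ and $\|P_j^\perp x\|\le r_j$. This yields
$$\ell_j\le-4aq_j^2+C_R(r_jq_j+r_j^2)\le-2aq_j^2+C_Rr_j^2.$$
Sum over $j$, and absorb the resulting term $C_Rq_0^2$ by (6.4) with $m$ large. We obtain a continuous nondecreasing $K$ such that, on each bounded set and for all sufficiently large $J$,
$$\sum_{j\le J}\ell_j\le K-a\sum_{j\le J}q_j^2.\tag{6.5}$$

*Step 3: conclusion.* Localization, Fatou's lemma and the limit $J\to\infty$ turn (6.5) into (2.1). On the span of the $e_k$ we have $\sum_kL(w_kx_k^2)=\sum_j\ell_j\le K-\rho$, so Lemma 2.6 applies. This proves Assumption 2.5(a).

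Finally, $\ell_0(x)$ and $\|B(x)^*x\|_U$ are at most $C(1+\|x\|^2)$. Itô's formula for $(1+\|X\|^2)^p$, the Burkholder–Davis–Gundy inequality and Gronwall's lemma give Assumption 2.5(b). This completes the proof of Lemma 6.6. ∎

**Corollary 6.7 (Stochastic 2D-Navier–Stokes equations).** *In Setting 6.4, weak solutions exist for all initial values and all assertions of Theorem 4.2 hold. Suppose in addition that, for every $R$ and all $x,y\in V$ with $\|x\|,\|y\|\le R$,*
$$\|B_0(x)-B_0(y)\|_{HS}^2\le C_R\big(1+\|x\|_V^2+\|y\|_V^2\big)\|x-y\|^2.$$
*Then, for every $\varphi\in C(H)$ of polynomial growth, $\mathbb E[\varphi(X^x_t)]$ is continuous on $[0,T]\times H$. It is the unique continuous viscosity solution of (1.1) with polynomial growth and initial value $\varphi$.*

*Proof.* By Lemma 6.6 and Theorem 4.2 it remains to prove pathwise uniqueness. Let $D=X-\tilde X$ be the difference of two solutions with the same data, stopped when one of them leaves the ball of radius $R$. By (6.1), $|\beta(D,X,D)|\le C\|D\|\|D\|_V\|X\|_V$. With (6.2), the drift of $\|D\|^2$ is therefore at most $g\|D\|^2$, where $g=C_R(1+\|X\|_V^2+\|\tilde X\|_V^2)$ is integrable in time. So $\exp(-\int_0^tg\,ds)\|D_t\|^2$ is a nonnegative local supermartingale starting at zero, and $D=0$. ∎

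**Remark 6.8 (Comparison can fail).** Both alternatives in Theorem 4.2(ii) occur. On the torus take $U=\mathbb R$, $F=\Delta$ and $B_1=0$. Put $e(r)=(\sqrt2\sin2\pi r_2,0)$ and $B_0(x)=|\langle x,e\rangle|^\gamma e$ with $0<\gamma<\frac12$. Then $X=ye$ is a solution whenever $dy=-4\pi^2y\,dt+|y|^\gamma\,dW$. Started at zero, this equation has both the zero solution and a nonzero one [16, Section 5.5]. Hence the comparison principle fails for this Navier–Stokes equation.

## Bibliography

[1] E. Bayraktar, M. Sîrbu. Stochastic Perron's method and verification without smoothness using viscosity comparison: the linear case. *Proc. Amer. Math. Soc.* 140 (2012), 3645–3654.

[2] C. Costantini, T. G. Kurtz. Viscosity methods giving uniqueness for martingale problems. *Electron. J. Probab.* 20 (2015), no. 67.

[3] G. Da Prato, A. Debussche. m-dissipativity of Kolmogorov operators corresponding to Burgers equations with space-time white noise. *Potential Anal.* 26 (2007), 31–55.

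[4] G. Da Prato, D. Gątarek. Stochastic Burgers equation with correlated noise. *Stochastics Stochastics Rep.* 52 (1995), 29–41.

[5] G. Da Prato, J. Zabczyk. *Stochastic Equations in Infinite Dimensions*, 2nd ed. Cambridge University Press, 2014.

[6] S. N. Ethier, T. G. Kurtz. *Markov Processes: Characterization and Convergence*. Wiley, 1986.

[7] W. H. Fleming, D. Vermes. Convex duality approach to the optimal control of diffusions. *SIAM J. Control Optim.* 27 (1989), 1136–1155.

[8] S. Gautam, M. T. Mohan. Hamilton–Jacobi–Bellman equation and viscosity solutions for an optimal control problem for stochastic convective Brinkman–Forchheimer equations. arXiv:2504.05707.

[9] F. Gozzi, S. S. Sritharan, A. Święch. Bellman equations associated to the optimal feedback control of stochastic Navier–Stokes equations. *Comm. Pure Appl. Math.* 58 (2005), 671–700.

[10] I. Gyöngy. Existence and uniqueness results for semilinear stochastic partial differential equations. *Stochastic Process. Appl.* 73 (1998), 271–299.

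[11] M. Hairer, M. Hutzenthaler, A. Jentzen. Loss of regularity for Kolmogorov equations. *Ann. Probab.* 43 (2015), 468–527.

[12] B.-S. Han. A regularity theory for stochastic generalized Burgers' equation driven by a multiplicative space-time white noise. arXiv:2111.03659.

[13] M. Hutzenthaler, R. Link. The Kolmogorov backward equation for stochastic Burgers equations and for stochastic 2D-Navier-Stokes equations. arXiv:2204.05240.

[14] H. Ishii. Viscosity solutions of nonlinear second-order partial differential equations in Hilbert spaces. *Comm. Partial Differential Equations* 18 (1993), 601–650.

[15] J. Jacod, A. N. Shiryaev. *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, 2003.

[16] I. Karatzas, S. E. Shreve. *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer, 1991.

[17] A. S. Kechris. *Classical Descriptive Set Theory*. Springer, 1995.

[18] A. Kolmogoroff. Über die analytischen Methoden in der Wahrscheinlichkeitsrechnung. *Math. Ann.* 104 (1931), 415–458.

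[19] T. G. Kurtz. Weak and strong solutions of general stochastic models. *Electron. Commun. Probab.* 19 (2014), no. 58.

[20] P.-L. Lions. Viscosity solutions of fully nonlinear second-order equations and optimal stochastic control in infinite dimensions III. *J. Funct. Anal.* 86 (1989), 1–18.

[21] W. Liu, M. Röckner. *Stochastic Partial Differential Equations: An Introduction*. Springer, 2015.

[22] C. Mueller. Long time existence for the heat equation with a noise term. *Probab. Theory Related Fields* 90 (1991), 505–517.

[23] M. Röckner, Z. Sobol. Kolmogorov equations in infinite dimensions: well-posedness and regularity of solutions, with applications to stochastic generalized Burgers equations. *Ann. Probab.* 34 (2006), 663–727.

[24] D. W. Stroock, S. R. S. Varadhan. *Multidimensional Diffusion Processes*. Springer, 1979.

[25] S. Tang, J. Zhou. Optimal control of unbounded stochastic evolution systems in Hilbert spaces. arXiv:2602.07793.
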